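\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bK}{\overline{K}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\begin{document}

\title{Effective quasimorphisms from one orbit of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
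\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'os, Forester and Tao that
hyperbolic elements of RAAG-like actions on CAT(0) cube complexes have stable
commutator length at least $1/24$. The proof records only the hyperplanes in a
single orbit, which reduces the problem to counting subwords of a word. It
improves the bound to $1/12$, and one of the axioms for a RAAG-like action is
never used.
\end{abstract}

\section{Introduction}

In this paper, we bound stable commutator length ($\scl$) from below in groups
acting on CAT(0) cube complexes. The actions in question are the
\emph{RAAG-like} actions of Fern\'os, Forester and Tao \cite{FFT}, modeled on
the action of a right-angled Artin group on its standard cube complex. They are
the actions without inversion that satisfy three conditions on half-spaces,
recalled as \ref{r1}--\ref{r3} in Definition~\ref{Def:raaglike}. The main
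theorem of \cite{FFT} says that every hyperbolic element of such an action has
$\scl$ at least $1/24$. We prove the following stronger form of it.

\begin{introthm}\label{Thm:Main}
Suppose $G$ acts without inversion on a CAT(0) cube complex $X$, and that the
action satisfies conditions \ref{r1} and \ref{r3} of
Definition~\ref{Def:raaglike}, as every RAAG-like action does. If $g\in G$ is
hyperbolic, then $\scl(g)\geq 1/12$.
\end{introthm}

As in \cite{FFT}, the complex $X$ may be infinite-dimensional and need not be
locally finite. Applying the theorem to deck groups (see
Remark~\ref{Rem:Special}) gives the usual consequence.

\begin{introcor}\label{Cor:Main}
In a right-angled Artin group, or in the fundamental group of a special cube
complex, all non-trivial elements have $\scl$ at least $1/12$.
\end{introcor}

\subsection*{Related results}

The proof in \cite{FFT} counts translates of a tightly nested chain of
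half-spaces. Its hard part is to find a chain along the axis of $g$ that never
occurs there in reverse, and this is done with equivariant Euclidean
embeddings. The work closest to ours is that of F\"ohn \cite{Fohn}, who removed
the embeddings and obtained a much shorter proof of the bound $1/24$. He keeps
the quasimorphisms of \cite{FFT} and the choice of a \emph{maximal
$g$--nested} chain. He then characterizes maximality, compares a chain with its
reversed translates, and examines the possible positions of such a translate.
Both proofs use all of \ref{r1}--\ref{r3}.

The constant in Corollary~\ref{Cor:Main} is not optimal. Heuer \cite{Heuer}
proved the sharp bound $1/2$ for right-angled Artin groups, and hence for their
subgroups, using amalgam decompositions and letter-quasimorphisms. Topological
proofs were later given by Chen and Heuer \cite{ChenHeuer} and by Marchand
\cite{Marchand}. These arguments are considerably longer than ours, and we do
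not recover their constant. Forester, Soroko and Tao \cite{FST} obtained bounds
depending on the defining graph by extending a method of Culler \cite{Culler}.

For actions on trees, Clay, Forester and Louwsma \cite[Theorem 6.9]{CFL} proved
that \emph{well-aligned} elements have $\scl$ at least $1/12$. Our argument
brings the cubical problem back to their setting, although we do not use their
theorem.

\subsection*{Methods}

We give up tight nesting. Take any hyperplane crossed by an axis of $g$, and
ignore all hyperplanes outside its $G$--orbit. The remaining ones do not cross,
so a geodesic meets them in an order determined by its endpoints, and thereby
spells a word. We count translates of the word $\gamma$ spelled by one full
period of the axis. There is no maximal chain to select, and two occurrences of
$\gamma$ can interfere only by sharing a letter. Because $\gamma$ is a full
period, a reversed occurrence on the axis can be shifted until it folds a piece
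of $\gamma$ onto itself. Lemma~\ref{Lem:Exchange} shows that such a fold is
impossible.

Several of these ingredients are borrowed. Counting disjoint subwords goes back
to Brooks \cite{Brooks} and Epstein--Fujiwara \cite{EF}. Our quasimorphism is a
counting quasimorphism of the kind studied in \cite{CFL}, for the tree dual to
the chosen orbit, and its defect is estimated with medians as in \cite{FFT}.
Folding a period is the classical way to exclude reversed subwords in a free
group, as in \cite{Culler}. Lemma~\ref{Lem:Exchange} has counterparts for
tightly nested chains in \cite[Section 8]{FFT} and \cite[Section 5]{Fohn}. What
we add is the restriction to one orbit, together with a form of that lemma valid
for an arbitrary nested pair.

\subsection*{An outline of the paper}

Section~\ref{Sec:Prelim} contains definitions and the three standard facts about
cube complexes that we quote. The quasimorphisms are built in
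Section~\ref{Sec:Counting}, and folds are ruled out in
Section~\ref{Sec:Exchange}. Section~\ref{Sec:Last} puts the two together.

\section{Preliminaries}\label{Sec:Prelim}

\begin{notation}
The signs $\subset$ and $\supset$ always stand for proper inclusions.
\end{notation}

\subsection*{Quasimorphisms and stable commutator length}

For $g\in[G,G]$, let $\cl(g)$ be the least number of commutators with product
$g$. For $g\in G$, the number $\scl(g)$ is the limit of $\cl(g^n)/n$ along those
$n\geq 1$ with $g^n\in[G,G]$. It is $\infty$ if there are no such $n$.

A function $\varphi\colon G\to\R$ is a \emph{quasimorphism of defect at most
$D$} if $\abs{\varphi(f)+\varphi(h)-\varphi(fh)}\leq D$ for all $f,h\in G$. It
is \emph{antisymmetric} if $\varphi(f^{-1})=-\varphi(f)$ for all $f$. The
following well-known estimate is all that we need of Bavard's theory
\cite{Bavard}.

\begin{lemma}\label{Lem:SCL}
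Let $\varphi$ be an antisymmetric quasimorphism of defect at most $D>0$. If
$\varphi(g^n)=n$ for all $n\geq1$, then $\scl(g)\geq 1/(4D)$.
\end{lemma}

\begin{proof}
A product of $k$ commutators is a product of $4k$ elements whose
$\varphi$--values cancel in pairs, so its $\varphi$--value is at most $4kD$.
Hence $n\leq 4D\cl(g^n)$ whenever $g^n\in[G,G]$.
\end{proof}

\subsection*{CAT(0) cube complexes}

Let $X$ be a CAT(0) cube complex. By a \emph{geodesic} we mean a shortest edge
path. Each hyperplane splits the vertex set into two \emph{half-spaces} $H$ and
$\bH$, and each oriented edge enters exactly one half-space. Half-spaces $H$ and
$K$ are \emph{transverse} if each of $H,\bH$ meets each of $K,\bK$. They are
\emph{nested} if one contains the other, and \emph{tightly nested} if moreover
no half-space lies strictly between them.

For vertices $x$ and $y$, let $[x,y]$ be the set of half-spaces containing $y$
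but not $x$. Any two members of $[x,y]$ are nested or transverse, since they
share $y$ and their complements share $x$.

An action of $G$ on $X$ is \emph{without inversion} if $fH\neq\bH$ for all
$f\in G$ and all half-spaces $H$. An element of such an action is
\emph{hyperbolic} if it fixes no vertex. We use the following facts.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{geod} A geodesic crosses no hyperplane twice \cite[Theorem
4.13]{Sageev}. Thus a geodesic from $x$ to $y$ enters precisely the half-spaces
in $[x,y]$, once each, and $[x,y]$ is finite.
\item\label{med} Any three vertices have a \emph{median}, a vertex that lies on
a geodesic between each two of them \cite{Chepoi}.
\item\label{axis} If $g$ is a hyperbolic element of an action without inversion,
then there are a vertex $o$ and a geodesic from $o$ to $go$ whose
$\langle g\rangle$--translates concatenate to a bi-infinite geodesic, called an
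\emph{axis} of $g$ \cite{Haglund}.
\end{enumerate}

\subsection*{RAAG-like actions}

\begin{definition}[\cite{FFT}]\label{Def:raaglike}
An action of $G$ on $X$ without inversion is \emph{RAAG-like} if the following
hold for all $f\in G$ and all half-spaces $H,K$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{r1} $H$ and $fH$ are not transverse;
\item\label{r2} if $H$ and $K$ are tightly nested, then $H$ and $fK$ are not
transverse;
\item\label{r3} $H$ and $f\bH$ are not tightly nested.
\end{enumerate}
\end{definition}

\begin{remark}\label{Rem:Special}
For the deck group of a non-positively curved cube complex, these requirements
translate into the Haglund--Wise axioms \cite{HW}. In order, they say that the
hyperplanes of the complex are two-sided, are embedded, do not inter-osculate,
and do not directly self-osculate. We call such a complex \emph{special}. The
Salvetti complex of a right-angled Artin group is the basic example. Non-trivial
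deck transformations fix no vertex, so Corollary~\ref{Cor:Main} follows from
Theorem~\ref{Thm:Main}.
\end{remark}

From now on $G$ acts on $X$ without inversion, and satisfies \ref{r1} and
\ref{r3}.

\section{Counting in one orbit}\label{Sec:Counting}

Fix a half-space $H$ and let $\orb=\{fH,\ f\bH : f\in G\}$. By \ref{r1}, no two
members of $\orb$ are transverse. So for vertices $x$ and $y$, the finite set
$[x,y]\cap\orb$ is a chain $K_1\supset\dots\supset K_r$. We record it as a word
in the alphabet $\orb$:
\[
  W(x,y)=K_1K_2\cdots K_r .
\]
Clearly $W(y,x)=\bK_r\cdots\bK_2\bK_1$, and $W(fx,fy)=fW(x,y)$ for $f\in G$
acting letter by letter. A geodesic from $x$ to $y$ must enter $K_i$ before
$K_{i+1}$. By \ref{geod}, then, $W(x,y)$ lists the members of $\orb$ entered by
any such geodesic, in order. In particular,
\begin{equation}\label{concat}
  W(x,y)=W(x,m)\,W(m,y)
  \quad\text{if $m$ lies on a geodesic from $x$ to $y$.}
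\end{equation}

Now fix a non-empty word $\gamma$ in this alphabet, and a vertex $o$. A
\emph{copy} of $\gamma$ is a word $f\gamma$ with $f\in G$, and a \emph{subword}
is a block of consecutive letters. Let $c(x,y)$ be the largest number of
pairwise disjoint subwords of $W(x,y)$ that are copies of $\gamma$. Define
\[
  \omega(x,y)=c(x,y)-c(y,x),\qquad \varphi_\gamma(f)=\omega(o,fo).
\]
Note that $\omega$ is $G$--invariant and that $\omega(y,x)=-\omega(x,y)$.

\begin{lemma}\label{Lem:Defect}
The function $\varphi_\gamma$ is an antisymmetric quasimorphism of defect at
most $3$.
\end{lemma}

\begin{proof}
Suppose $m$ lies on a geodesic from $x$ to $y$. In a family of disjoint subwords
of $W(x,y)$, at most one meets both factors of \eqref{concat}. Hence
\[
  c(x,y)-c(x,m)-c(m,y)\in\{0,1\}.
\]
Subtracting the same statement with $x$ and $y$ interchanged gives
$\abs{\omega(x,y)-\omega(x,m)-\omega(m,y)}\leq1$.

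Given vertices $x,y,z$, apply this to the pairs $(x,y)$, $(y,z)$, $(z,x)$, with
$m$ their median. On adding, the terms involving $m$ cancel, and so
\[
  \abs{\omega(x,y)+\omega(y,z)+\omega(z,x)}\leq3 .
\]
For $(x,y,z)=(o,fo,fho)$ this reads
$\abs{\varphi_\gamma(f)+\varphi_\gamma(h)-\varphi_\gamma(fh)}\leq3$. Finally,
$\varphi_\gamma(f^{-1})=\omega(fo,o)=-\varphi_\gamma(f)$.
\end{proof}

\section{Reversing a nested pair}\label{Sec:Exchange}

Condition \ref{r3} prevents an element of $G$ from reversing a tightly nested
pair of half-spaces. We show that it does the same for every nested pair.

\begin{lemma}\label{Lem:Exchange}
If $K\subseteq H$ are half-spaces, then no $f\in G$ satisfies both $fH=\bK$ and
$fK=\bH$.
\end{lemma}

\begin{proof}
Suppose $f$ does. The map $\tau(L)=f\overline{L}$ is an inclusion-reversing
bijection of the set of half-spaces, and it exchanges $H$ and $K$. It therefore
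permutes the set $P$ of half-spaces $L$ with $K\subseteq L\subseteq H$. This set
is finite, being contained in $[x,y]$ for any $x\notin H$ and $y\in K$.

For $L\in P$, the half-spaces $L$ and $\tau L$ lie in $[x,y]$. They are not
transverse, by \ref{r1}, and not equal, since there are no inversions. So either
$L\subset\tau L$, and we say that $L$ \emph{rises}, or $L\supset\tau L$, and we
say that $L$ \emph{falls}. Since $\tau$ reverses inclusion, if $L$ falls then
$\tau L$ rises.

As $\tau K=H$, the half-space $K$ rises. Let $L$ be maximal among the rising
members of $P$. By \ref{r3} there is a half-space strictly between $L$ and
$\tau L$. It belongs to $P$, so we may write it as $\tau N$ with $N\in P$:
\[
  L\subset\tau N\subset\tau L .
\]
The second inclusion gives $L\subset N$. Thus $N$ and $\tau N$ both properly
contain $L$, and by maximality both fall. But if $N$ falls then $\tau N$ rises,
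a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{Sec:Last}

We can now prove Theorem~\ref{Thm:Main}, in a form that also exhibits the
quasimorphism.

\begin{theorem}\label{Thm:Gap}
Suppose $G$ acts on $X$ without inversion and satisfies \ref{r1} and \ref{r3}.
For each hyperbolic $g\in G$ there is an antisymmetric quasimorphism $\varphi$
of defect at most $3$ with $\varphi(g^n)=n$ for all $n\geq1$. Consequently
$\scl(g)\geq1/12$.
\end{theorem}

\begin{proof}
Take $o$ on an axis of $g$, as in \ref{axis}, and define $\orb$ using any
half-space in $[o,go]$. Let
\[
  \gamma=W(o,go)=H_1\cdots H_\ell ,
\]
a non-empty word, and let $\varphi=\varphi_\gamma$. Define $H_i$ for all
$i\in\Z$ by the rule $H_{i+\ell}=gH_i$. For $n\geq 1$, equation \eqref{concat}
gives
\[
  W(o,g^no)=\gamma\,(g\gamma)\cdots(g^{n-1}\gamma)=H_1H_2\cdots H_{n\ell},
\]
so $c(o,g^no)=n$.

We claim that $c(g^no,o)=0$. Otherwise some copy $f\gamma$ is a subword of
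$W(g^no,o)=\bH_{n\ell}\cdots\bH_2\bH_1$. That is, for some integer $s$,
\[
  fH_i=\bH_{s-i}\qquad(1\leq i\leq\ell).
\]
Replacing $f$ by $g^kf$ replaces $s$ by $s+k\ell$ in these equations, so we may
assume that $s=\ell+j$ with $1\leq j\leq\ell$. Taking $i=j$ and $i=\ell$, we get
\[
  fH_j=\bH_\ell \qquad\text{and}\qquad fH_\ell=\bH_j .
\]
Since $H_\ell\subseteq H_j$, this contradicts Lemma~\ref{Lem:Exchange} and
proves the claim.

Hence $\varphi(g^n)=n$ for all $n\geq1$. By Lemma~\ref{Lem:Defect}, $\varphi$ is
antisymmetric with defect at most $3$, and Lemma~\ref{Lem:SCL} yields
$\scl(g)\geq1/12$.
\end{proof}

\begin{remark}
Condition \ref{r3} cannot be dropped along with \ref{r2}. The group generated by
$t\mapsto-t$ and $t\mapsto t+2$ acts on the integer cubing of $\R$ without
inversion, and satisfies \ref{r1} and \ref{r2}. The translation is hyperbolic,
but it is conjugate to its inverse and so has $\scl$ equal to zero.
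\end{remark}

\end{document}
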